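# Vortices in D-dimensional anisotropic Bose-Einstein condensates: the large-D limit beyond zeroth order

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the hypercylindrical Gross-Pitaevskii equation asymptotically at large dimension $D$, with a proved error bound. The repulsion acts as a hard wall in the radial direction and as a logarithmic nonlinearity along the axis. One formula gives the chemical potential and the energy per particle to within $O(D^{-2/3})$ oscillator quanta, uniformly from the ideal gas through a sharp threshold to strong coupling. Above the threshold, zeroth-order dimensional perturbation theory misses a term of order $D^{1/3}$, so its corrections do not form a power series in $1/D$. We obtain five terms of the correct expansion, the condensate density and the critical rotation speed. We also prove that the crossings between chemical potentials of different dimensions occur in the full equation, and we locate them at large $D$.

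## 1. Introduction

A dilute trapped Bose-Einstein condensate at zero temperature is governed by the Gross-Pitaevskii equation (GPE). Dimensional perturbation theory approximates its solutions by treating the dimension $D$ as large. McKinney and Watson [1] did this for isotropic traps, and Pal and Bhattacharjee [2] reached a similar approximation. Fite and McKinney [3] treated anisotropic traps with vortex number $m$, generalizing the $D=3$ formulas of Sinha [4].

These $D$-dimensional approximations keep the centrifugal term and discard the derivatives. They are of zeroth order in $\delta\simeq1/(D+2|m|)$ and have no error estimate. Ref. [3] leaves open the higher orders, and asks whether the crossings it finds between different dimensions are artifacts. We know of no later work on either question.

We answer both in the large-$D$ limit. The corrections to zeroth order have relative sizes $\delta^{2/3}$, $\delta\ln\delta$, $\delta$ and $\delta^{4/3}$, and we determine each of them. The condensate surface is not the Painlevé boundary layer familiar at fixed $D$ [5]. It is a critical Kolmogorov-Petrovskii-Piskunov (KPP) front [6].

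Several ingredients come from other problems. The closest mathematical work is by Goh, Kaper, Scheel and Vo [7], who proved an Airy-zero displacement, with a logarithmic remainder, for one-dimensional fronts on a slow ramp. Logarithmic shifts from matching a KPP tail go back to Brunet and Derrida [8]. The logarithmic Schrödinger equation and its Gaussian solutions are due to Bialynicki-Birula and Mycielski [9]. That equation is known as a limit of powers tending to one [10], whereas here the power stays cubic. Our bounds use factorization by a positive function, as in Ref. [11].

## 2. The hypercylindrical GPE

In transverse oscillator units, the equation of Ref. [3] is

$$
\Big[-\partial_r^2-\frac{D-2}{r}\partial_r-\partial_z^2+\frac{|m|(|m|+D-3)}{r^2}+r^2+\lambda^2z^2+u\psi^2\Big]\psi=2\mu\psi .\tag{1}
$$

Here $u>0$, $\lambda>0$ is fixed, and $\Omega_{D-1}\iint\psi^2r^{D-2}dr\,dz=N$ with $\Omega_j=2\pi^{j/2}/\Gamma(j/2)$. Put

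$$
n=D-2,\qquad \kappa=D+2|m|-3,\qquad g=\frac{Nu}{\Omega_{D-1}},\qquad \phi=\Big(\frac{\Omega_{D-1}}{N}\Big)^{1/2}r^{n/2}\psi .
$$

Then $2E/N$ is the minimum $\mathcal E(g)$, over $\iint\phi^2dr\,dz=1$, of

$$
\mathcal E_g[\phi]=\iint\Big(\phi_r^2+U\phi^2+\frac g2r^{-n}\phi^4+|\nabla_z\phi|^2+W\phi^2\Big)dr\,dz,\qquad U=r^2+\frac{r_0^4}{r^2},\tag{2}
$$

where $r_0^4=(\kappa^2-1)/4$ and $W=\lambda^2z^2$. For use in Sec. 4, we allow $z\in\mathbb R^k$ with $k\le3$ and any fixed $W\ge c|z|^2$ that is smooth except possibly on a line.

The functional is strictly convex in $\phi^2$, so it has a unique nonnegative minimizer [12]. If $I$ is the quartic term at the minimizer, then $2\mu=\mathcal E+I$. Since $\mathcal E(g)$ is concave and $g\mathcal E(g)$ is convex, $I=g\mathcal E'(g)$ and $\mu$ are continuous in $g$.

We measure the coupling by

$$
R=g^{1/n},\qquad x=2R^2/\kappa ,
$$

so that $x\simeq R^2/r_0^2$. We let $n\to\infty$ with

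$$
n/M\le\kappa\le Mn,\qquad 0<R\le M\sqrt n ,\tag{3}
$$

for an arbitrary fixed $M$. This allows $|m|$ to be fixed or proportional to $D$. We write $\eta=n^{-2/3}$. Constants $c,C$ and error terms are uniform in the range (3).

The coefficient $gr^{-n}=(R/r)^n$ is very large for $r<R$ and very small for $r>R$, which suggests a wall at $R$. The result involves three simpler problems.

**The wall.** Let $\Lambda(R)$ be the lowest Dirichlet eigenvalue of $-\partial_r^2+U$ on $(R,\infty)$. Its properties are derived in Appendix A.

**The front.** The equation $w''+2w'+w-w^3=0$ has a decreasing solution from $w(-\infty)=1$ to $w(\infty)=0$, unique up to translation [6]. Exactly one translate satisfies

$$
e^{\xi}w(\xi)=A\xi+o(1)\qquad(\xi\to\infty).\tag{4}
$$

This defines a pure number $A>0$. Appendix A shows that $0.69<A^2<4/3$.

**The axial problem.** For normalized $\chi(z)\ge0$, let $Q[\chi]=\int(|\nabla\chi|^2+W\chi^2)$ and

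$$
\mathcal L(\beta)=\inf_\chi\Big\{Q[\chi]+\beta\int\chi^2\ln\chi^2\Big\}.
$$

The Hölder and Gagliardo-Nirenberg inequalities give

$$
\int(\chi^{3/2}+\chi^{5/2})\le C(1+Q[\chi])^{3/4}.\tag{5}
$$

Hence, for bounded $\beta\ge0$, near-minimizers have bounded $Q$, and $\mathcal L$ is Lipschitz.

For $W=\lambda^2z^2$, let $\omega>0$ solve $\omega^2+\beta\omega=\lambda^2$ and put $\chi_0^2=\sqrt{\omega/\pi}\,e^{-\omega z^2}$. Then

$$
Q[\chi]+\beta\int\chi^2\ln\chi^2=\int(\chi'^2+\omega^2z^2\chi^2)+\beta\int\chi^2\ln\frac{\chi^2}{\chi_0^2}+\frac\beta2\ln\frac\omega\pi .\tag{6}
$$

Both integrals on the right are minimized by $\chi_0$, so

$$
\mathcal L(\beta)=\omega+\frac\beta2\ln\frac\omega\pi,\qquad \omega=\tfrac12\big(\sqrt{\beta^2+4\lambda^2}-\beta\big).\tag{7}
$$

## 3. Large-D approximation beyond zeroth order

**Theorem.** *Let $\beta=R\Lambda'(R)/n$. Uniformly in the range (3),*

$$
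\boxed{\;2\mu=\Lambda(R)+\beta\ln\frac{16\beta R^3}{A^2n^3}+\mathcal L(\beta)+O(n^{-2/3}),\qquad \frac{2E}N=2\mu-\beta+O(n^{-2/3}).\;}\tag{8}
$$

The rest of this section is the proof. By Eq. (A1), $\beta$ is bounded.

**Weak coupling.** Suppose $\Delta=r_0-R\ge n^{1/6}/2$. The ideal gas has $\mathcal E(0)=\kappa+2+\mathcal L(0)$. As a trial state, take the Dirichlet ground state for a wall at $R'=R+\Delta/2$, times the ground state of $Q$. Its quartic term is at most $C\sqrt n\,(R/R')^n\le C\sqrt n\,e^{-c\Delta^2}$. With Eq. (A4) this gives

$$
0\le I\le\mathcal E(g)-\mathcal E(0)\le Cn\,e^{-c\Delta^2}.\tag{9}
$$

By Eq. (A4), $\Lambda(R)-\kappa-2$ and $\Lambda'(R)$ obey the same bound, so Eq. (8) holds. From now on we assume $R\ge r_0-n^{1/6}/2$.

**The radial problem.** Let $\varepsilon(g)$ be the minimum over normalized $f(r)$ of

$$
\varepsilon_g[f]=\int_0^\infty\Big(f'^2+Uf^2+\frac g2r^{-n}f^4\Big)dr .
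$$

Take any $R'\in[r_0-n^{1/6},\,2M\sqrt n]$ and any $g'>0$, and set

$$
\beta'=\frac{R'\Lambda'(R')}{n},\qquad \tau=\frac{A^2n^3R'^{\,n-3}}{16g'} .
$$

Appendix B proves that

$$
\varepsilon(g')\ge\Lambda(R')-\tau(1+C\eta).\tag{10}
$$

It also constructs a normalized $f$ with $\|rf'+f/2\|^2\le Cn^{4/3}$ and

$$
\varepsilon_{g'}[f]\le\Lambda(R')-2\beta'+C\eta+\frac{\beta'^2(1+C\eta)+Cn^{-6}}{\tau}.\tag{11}
$$

We apply these bounds with $g'=gt$, where $|\ln t|\le25\ln n$. Choose $R'$ so that $\tau=\beta+1/n$, that is,

$$
(n-3)\ln\frac{R'}R=s,\qquad s=\ln\frac{16\tau R^3t}{A^2n^3}=O(\ln n).
$$

Equation (A2) gives $\Lambda(R')=\Lambda(R)+\beta s+O(n^{-1}\ln^2n)$ and $\beta'=\beta+O(n^{-1}\ln n)$. Because

$$
-2\beta'+\beta'^2/\tau=-\tau+(\beta'-\tau)^2/\tau ,
$$

the bounds (10) and (11) agree to $O(\eta)$. Also $0\le\beta\ln(\tau/\beta)\le1/n$. Therefore

$$
\varepsilon(gt)=\varepsilon_*+\beta\ln t+O(\eta),\qquad \varepsilon_*=\Lambda(R)+\beta\ln\frac{16\beta R^3}{A^2n^3}-\beta .\tag{12}
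$$

**Lower bound.** Let $|\ln t|\le1$, let $\phi$ minimize $\mathcal E_{gt}$, and put $\rho(z)=\int\phi^2dr$. The Cauchy-Schwarz inequality gives $|\nabla\sqrt\rho|^2\le\int|\nabla_z\phi|^2dr$. Hence

$$
\mathcal E(gt)\ge Q[\sqrt\rho]+\int\rho\,\varepsilon(gt\rho)\,dz .
$$

A product trial state with a wall at $R+1$ shows that $\mathcal E(gt)\le Cn$, so $Q[\sqrt\rho]\le Cn$.

Where $n^{-24}\le\rho\le n^{24}$, we use Eq. (12). Elsewhere we use $\varepsilon\ge0$. On that second set $\rho(1+|\ln\rho|)\le Cn^{-3}(\rho^{3/4}+\rho^{5/4})$, whose integral is $O(n^{-9/4})$ by Eq. (5). Since $\varepsilon_*=O(n)$, we obtain

$$
\mathcal E(gt)\ge\varepsilon_*+\beta\ln t+Q[\sqrt\rho]+\beta\int\rho\ln\rho-C\eta\ \ge\ \varepsilon_*+\beta\ln t+\mathcal L(\beta)-C\eta .\tag{13}
$$

**Dilations.** For normalized $f$ with $\varepsilon_g[f]\le Cn$, define

$$
T=\int(f'^2+r_0^4r^{-2}f^2),\qquad V=\int r^2f^2,\qquad \gamma=\frac{2(V-T)}{n+1}.
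$$

Let $f^t$ be the normalized dilation of $f$ by the factor $t^{1/(n+1)}$. The quartic term of $f^t$ at coupling $gt$ equals that of $f$ at coupling $g$. So for every $t>0$,

$$
\begin{aligned}
\varepsilon_{gt}[f^t]&=\varepsilon_g[f]+(t^{-2/(n+1)}-1)T+(t^{2/(n+1)}-1)V\\
&=\varepsilon_g[f]+\gamma\ln t+O\big(n^{-1}(t^{1/4}+t^{-1/4})\big).
\end{aligned}\tag{14}
$$

Now let $f$ be the function of Eq. (11) for $g'=g$, so that $\varepsilon_g[f]\le\varepsilon_*+C\eta$. Comparing Eqs. (12) and (14) at $\ln t=\pm1$ shows that $\gamma=\beta+O(\eta)$.

**Upper bound.** Let $\chi$ attain $\mathcal L(\beta)$ to within $\eta$, and take

$$
\phi(r,z)=\chi(z)f^{t}(r),\qquad t=\chi(z)^2 .
$$

This state is normalized. Since $rf'+f/2$ is orthogonal to $f$,

$$
\int|\nabla_z\phi|^2dr=|\nabla\chi|^2\Big(1+\frac{4\|rf'+f/2\|^2}{(n+1)^2}\Big)=|\nabla\chi|^2\,(1+O(\eta)).
$$

The radial terms at fixed $z$ equal $\chi^2\varepsilon_{gt}[f^t]$. Integrating Eq. (14) with the help of Eq. (5) gives $\mathcal E(g)\le\varepsilon_*+\mathcal L(\beta)+C\eta$. Together with Eq. (13),

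$$
\mathcal E(g)=\varepsilon_*+\mathcal L(\beta)+O(\eta).\tag{15}
$$

**Chemical potential.** Equation (14) also holds for radial dilations of the minimizer of $\mathcal E_g$, with $T$ and $V$ integrated over $z$. Comparing it with Eqs. (13) and (15) at $\ln t=\pm1$ gives $\gamma=\beta+O(\eta)$ for that minimizer. Stationarity under dilation at fixed $g$ gives the virial identity $2V-2T=(n+1)I$. Thus $I=\gamma=\beta+O(\eta)$, and Eq. (8) follows from $2\mu=\mathcal E+I$. ∎

## 4. Energy and critical velocity in D dimensions

We return to $W=\lambda^2z^2$. Equation (8) has three regimes.

**Below threshold.** For $x\le x_1<1$, Eq. (9) gives

$$
2\mu=\kappa+2+\lambda+O(e^{-cD}).\tag{16}
$$

**At threshold.** Let $x=1+\sigma\sqrt{2/\kappa}$ with $\sigma$ fixed, so that $2(R-r_0)\to\sigma$. The potential

$$
U-2r_0^2=(r-r_0)^2(1+r_0/r)^2
$$

tends locally uniformly to $4(r-r_0)^2$. For $r>R$ it lies between fixed positive multiples of $(r-r_0)^2$. The Dirichlet eigenvalue therefore converges to that of a half-line oscillator, and $\beta=O(n^{-1/3})$ by Eq. (A5). Hence

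$$
2\mu=\kappa+2+\lambda+4\nu(\sigma)+o(1),\tag{17}
$$

where $\nu(\sigma)$ is the smallest positive index at which the parabolic cylinder function $\mathsf D_\nu(\sigma)$ vanishes. In particular $\nu(0)=1$.

**Above threshold.** Let $x$ lie in a compact subset of $(1,\infty)$. Let $-a=-2.3381\ldots$ be the first zero of the Airy function, and put

$$
S=\frac{(2\kappa)^{1/3}(x^2-1)^{2/3}}{x},\qquad \beta_0=\frac\kappa n\Big(x-\frac1x\Big).
$$

Substituting Eq. (A6) into Eq. (8) gives

$$
\begin{aligned}
2\mu={}&\frac\kappa2\Big(x+\frac1x\Big)+aS+\beta_0\ln\frac{2\beta_0(2\kappa x)^{3/2}}{A^2n^3}+\omega+\frac{\beta_0}2\ln\frac\omega\pi\\
&+\frac{8a^2}{15S}\Big(1+\frac3{x^2}\Big)+O(D^{-2/3}\ln D),
\end{aligned}\tag{18}
$$

with $\omega$ evaluated at $\beta_0$. To the same accuracy, $2E/N=2\mu-\beta_0$. The terms have orders $D$, $D^{1/3}$, $\ln D$, $1$ and $D^{-1/3}$.

**Comparison with zeroth order.** Ref. [3] defines its chemical potential $\mu^{(0)}$ by

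$$
\frac4{3\lambda}\int\big(2\mu^{(0)}-U_d\big)_+^{3/2}r^n\,dr=g,\qquad U_d=r^2+\frac{(D+2|m|-d)^2}{4r^2},
$$

where $d$ is a reference dimension. Let $r_{\max}$ be the outer zero of the integrand. For fixed $d$ and above threshold, Laplace's method places the integral between constant multiples of $r_{\max}^{n+1}/n$. Thus

$$
r_{\max}=R\Big[1+\frac{\ln n}{2n}+O(n^{-1})\Big],\qquad 2\mu-2\mu^{(0)}=aS-2\beta_0\ln D+O(1).\tag{19}
$$

Zeroth order has the correct leading term. Its error grows as $D^{1/3}$ for every fixed $d$, which rules out a correction series in integer powers of $\delta$.

**Critical velocity.** Suppose that $\kappa$ changes by $j$, that $\ln R$ changes by $s/n$, and that $n$ changes by at most one, with $j$ and $s$ bounded. By Eq. (A5), $\beta$ changes by $O(n^{-1/3})$. Equations (8) and (A5), or Eq. (16) for small $x$, then show that $2\mu$ and $2E/N$ both change by

$$
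j\min(1,1/x)+s\,\frac\kappa n\,(x-1/x)_++O(D^{-1/3}\ln D).\tag{20}
$$

The critical velocity of Ref. [3] is $\Omega_c=[E(m)-E(0)]/(N|m|)$. For fixed $m\ne0$, we take $j=2|m|$ and $s=0$ and find

$$
\Omega_c=\min(1,1/x)+O(D^{-1/3}\ln D),\tag{21}
$$

uniformly through the threshold.

Above threshold we can add a term. Since $\mathcal E$ is concave in $\kappa^2$, the slope of the chord defining $\Omega_c$ lies between the slopes of the adjacent chords spanning $n^{1/6}$ in $\kappa$. We evaluate those chords from Eq. (18). At fixed $R$, the second $\kappa$-derivative of that expression is $O(1/n)$, and $\partial_\kappa S=-4S/[3\kappa(x^2-1)]$. Therefore

$$
\Omega_c=\frac1x\left[1-\frac{4a}3\Big(\frac{2}{D^2(x^2-1)}\Big)^{1/3}\right]+O(D^{-5/6}\ln D).\tag{22}
$$

**One-component vortices.** For $D\ge4$ and $m\neq0$, Eq. (1) replaces the squared modulus of a hyperspherical harmonic by its mean (compare the footnote in Ref. [1]). By the addition theorem, this is exact for a vector order parameter with one equally weighted component per orthonormal harmonic. It is not exact for a single component.

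The theorem also covers a one-component straight vortex with phase $e^{im\theta}$ in a coordinate plane $(z_1,z_2)$. Let $r$ be the radius in the $D-3$ coordinates other than $z_1,z_2$ and the axis $z_3$. The energy is then exactly Eq. (2), with $k=3$, $n=D-4$, $\kappa=D-5$, $g=Nu/\Omega_{D-3}$ and

$$
W=z_\perp^2+m^2/z_\perp^2+\lambda^2z_3^2,\qquad z_\perp^2=z_1^2+z_2^2 .
$$

Now only $\mathcal L=\mathcal L_m$ depends on $m$, so

$$
\Omega_c^{\rm scalar}=\frac{\mathcal L_m(\beta)-\mathcal L_0(\beta)}{2|m|}+O(D^{-2/3}).\tag{23}
$$

To bound this, apply the identity (6) in three variables, with $\omega_\perp^2+\beta\omega_\perp=1$ in the plane. The term $m^2/z_\perp^2$ raises the oscillator minimum by $2|m|\omega_\perp$, and the relative entropy is nonnegative. For $|m|=1$, the state $\chi\propto z_\perp\chi_0$ attains the oscillator minimum. Its relative entropy is $\int_0^\infty te^{-t}\ln t\,dt=1-\gamma_E$, where $\gamma_E$ is Euler's constant. Hence, for $|m|=1$ and fixed $x\ge1$,

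$$
\frac1x\ \le\ \lim_{D\to\infty}\Omega_c^{\rm scalar}\ \le\ \frac1x+\frac{1-\gamma_E}2\Big(x-\frac1x\Big).
$$

## 5. Anisotropy and the condensate density

Above threshold, the solution of Eq. (1) satisfies

$$
\phi=S^{1/4}\,\frac{\mathrm{Ai}\big(S^{1/2}(r-R)-a\big)}{\mathrm{Ai}'(-a)}\,\mathbf 1_{r>R}\ \Big(\frac\omega\pi\Big)^{1/4}e^{-\omega z^2/2}+O\big(D^{-1/6}\sqrt{\ln D}\big)\tag{24}
$$

in $L^2(dr\,dz)$.

For the axial factor, Eqs. (13) and (15) show that $\sqrt\rho$ attains $\mathcal L(\beta)$ to within $C\eta$. The oscillator gap in Eq. (6) then gives $\|\sqrt\rho-\chi_0\|^2\le C\eta$.

For the radial factor, put $R_1=Rn^{-20/n}$ and $R_2=Rn^{-10/n}$. By Cauchy-Schwarz, the mass in $r<R_2$, $|z|<n^2$ is at most

$$
\Big(\frac{2I}{g}\cdot\frac{2n^2R_2^{n+1}}{n+1}\Big)^{1/2}=O(n^{-4}).
$$

The mass in $|z|>n^2$ is $O(n^{-3})$, because $\mathcal E\le Cn$. We cut $\phi$ off smoothly between $R_1$ and $R_2$, using a partition of unity with squared gradients $O(n)$. The localization error is $O(n^{-2})$. By Eq. (18), the cut-off function has expectation of $-\partial_r^2+U$ at most

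$$
U(R_1)+aU'(R_1)^{2/3}+C\ln n .
$$

The convex potential $U$ lies above its tangent at $R_1$. The corresponding Airy operator has lowest eigenvalue $U(R_1)+aU'(R_1)^{2/3}$ and a gap of at least $cn^{1/3}$. So the part of $\phi$ orthogonal to its ground state has squared norm $O(n^{-1/3}\ln n)$. The coefficient of the ground state is a nonnegative function of $z$, and it equals $\sqrt\rho$ to the same accuracy. Replacing $R_1$ by $R$ costs $O(n^{-1/3}\ln n)$ in norm. This proves Eq. (24).

The atoms thus occupy a shell of width $D^{-1/6}$ outside $R$. By Eq. (19), the zeroth-order density ends at a distance $O(D^{-1/2}\ln D)$ beyond $R$. Only a fraction $O(D^{-1/3}\ln D)$ of the atoms lies inside the zeroth-order surface.

At zeroth order, $\mu$ depends on $\lambda$ only through the product $\lambda u$. Equation (7) reproduces this for $\lambda\ll\beta$, where $\mathcal L\simeq\beta\ln\lambda+\text{const}$. For $\lambda\gg\beta$ it supplies the axial zero-point energy, which zeroth order omits. As a check, $\lambda=1$ and $m=0$ give $\omega\to1/x$. The axial variance is then $R^2/D$, as isotropy requires.

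## 6. Crossings between dimensions

We now compare different dimensions at equal $Nu$, $m$ and $\lambda$, as in Ref. [3].

Any two curves $\mu_D(u)$ and $\mu_{D'}(u)$ with $3\le D<D'$ cross. As $u\to0$, $2\mu_D\to D-1+2|m|+\lambda$, which increases with $D$. As $u\to\infty$, $\mathcal E$ lies between constant multiples of $u^{2/(D+2)}$. The lower bound comes from dropping the nonnegative kinetic energy of $\psi$, and the upper bound from dilating one fixed trial state. Since $\mathcal E\le2\mu\le2\mathcal E$, the order of the curves reverses. Continuity gives a crossing.

To locate the crossings at large $D$, fix $m$ and write $Nu=(\pi eX)^{D/2}$. For $X$ in a compact subset of $(0,\infty)$, Stirling's formula gives

$$
x=X+O\Big(\frac{\ln D}D\Big),\qquad \ln\frac{R_{D+1}}{R_D}=-\frac{\ln(\pi X)}{2n}+O\Big(\frac{\ln D}{D^2}\Big).
$$

The threshold $x=1$ therefore lies at $(Nu)^{2/D}=\pi e$. Equation (20) with $j=1$, together with Eq. (16) for small $X$, yields

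$$
\mu_{D+1}-\mu_D=O(D^{-1/3}\ln D)+
\begin{cases}
\dfrac12,& X\le1,\\[8pt]
\dfrac{2-(X^2-1)\ln(\pi X)}{4X},& X\ge1,
\end{cases}\tag{25}
$$

uniformly for bounded $X$.

The limiting function has exactly one zero $X_c$, given by

$$
(X_c^2-1)\ln(\pi X_c)=2,\qquad 1.51<X_c<1.52 ,
$$

and it changes sign there. So for large $D$ there is a crossing near $X_c$, and every crossing with bounded $X$ tends to $X_c$. Equivalently, $(Nu)^{2/D}\to\pi eX_c\approx12.9$, independently of $\lambda$ and $m$.

## 7. Summary and Conclusions

We have replaced the zeroth-order approximation of Refs. [1-3] by Eq. (8), which has relative error $O(\delta^{5/3})$ throughout the range (3). Below a sharp threshold the condensate is ideal up to exponentially small terms. Above it, the expansion is Eq. (18) and the density is Eq. (24). The critical velocity is given by Eqs. (21)-(23). The dimensional crossings are real, and Eq. (25) locates them.

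The results have limits. Apart from the existence of crossings, they are asymptotic in $D$, and we claim no accuracy at $D=3$ or $4$. We do not treat $|m|\to\infty$ at fixed $D$. Our critical velocities compare symmetric states and do not address bent vortices. We have defined and bounded the constant $A$ but have not evaluated it numerically, and we have not shown that the crossing is unique at finite $D$.

## Appendix A: The front and the hard-wall eigenvalue

**The front.** Linearization at $w=0$ gives $w=O(e^{-3\xi/4})$ as $\xi\to\infty$. Since $(e^\xi w)''=e^\xi w^3$, the function $e^\xi w$ is convex and increasing, and it equals $A\xi+B+o(1)$ with $A>0$. A unique translation removes $B$.

Put $F=e^\xi w/A$. Then

$$
F''=w^2F=A^2e^{-2\xi}F^3,\qquad F>\max(\xi,0),\qquad 0<F'<1 .
$$

As $\xi\to\infty$, the quantities $F-\xi$, $1-F'$ and $F''$ are $O(\xi^3e^{-2\xi})$. As $\xi\to-\infty$, $F$ and $F'$ are $O(e^\xi)$. Integrating $(F'^2)'=\tfrac12A^2e^{-2\xi}(F^4)'$ over the line gives

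$$
\int w^2F^2=A^2\int e^{-2\xi}F^4=1,\qquad \int e^{2\xi}w^4=A^2 .\tag{A0}
$$

Using $F>\max(\xi,0)$ in Eq. (A0) gives $A^2<4/3$. For a lower bound, take $v=\ln(1+e^\xi)$. Expanding $\int F^2[(v/F)']^2\ge0$ and applying Cauchy-Schwarz gives

$$
1=\int v'(1-v')\le\int w^2v^2\le A\Big(\int e^{-2\xi}v^4\Big)^{1/2}.
$$

The last integral equals $12[\zeta(3)-\zeta(4)]<1.44$, so $A^2>0.69$.

**The wall.** Let $h>0$ be the normalized Dirichlet ground state. The Hellmann-Feynman theorem for translations, and multiplication of the eigenvalue equation by $h'$, give

$$
p:=\Lambda'(R)=\int U'h^2=h'(R)^2\le2\sqrt\Lambda .\tag{A1}
$$

For $R_1<R_2$, the ground states satisfy

$$
h_2'h_1-h_2h_1'=(\Lambda_2-\Lambda_1)\int_r^\infty h_1h_2>0 \qquad (r>R_2).
$$

So $h_2^2-h_1^2$ changes sign once, from negative to positive. As $U'$ is increasing, $p$ is increasing and $\Lambda$ is convex.

For $R,R+s\ge r_0/2$, we use a translate of $h$ as a trial function, together with $2\le U''\le98$. This gives

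$$
0\le\Lambda(R+s)-\Lambda(R)-ps\le Cs^2,\qquad |p(R+s)-p(R)|\le C|s| ,\tag{A2}
$$

where the second estimate follows from the first.

For $r_0-n^{1/6}\le R\le2M\sqrt n$, a trial function on $[R,R+n^{-1/6}]$ gives the last inequality in

$$
U(R)-Cn^{1/3}\le\inf_{r\ge R}U\le\Lambda(R)\le U(R)+Cn^{1/3}.\tag{A3}
$$

The first follows from the bound on $U''$.

Without a wall, the ground state is $h_0\propto r^{(\kappa+1)/2}e^{-r^2/2}$, with eigenvalue $\kappa+2$. Its maximum lies beyond $r_0$, and $(\ln h_0^2)''\le-2$. Hence $h_0^2\le C\sqrt n\,e^{-(r_0-r)^2}$ for $r<r_0$. We cut $h_0$ off on $[R,R+1]$ and use $p\le\Lambda(R+1)-\Lambda(R)$. For $\Delta=r_0-R\ge n^{1/7}$ this gives

$$
0\le\Lambda(R)-\kappa-2\le Cne^{-c\Delta^2},\qquad p\le Cne^{-c\Delta^2}.\tag{A4}
$$

Next let $R\ge r_0/2$ and $R_*=\max(R,r_0)$. On $r\ge R$ we have $U\ge U(R_*)+(r-R_*)^2$. Also $\Lambda(R)\le\Lambda(R_*)\le U(R_*)+Cn^{1/3}$. Thus $\int(r-R_*)^2h^2\le Cn^{1/3}$, and

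$$
\beta=\frac\kappa n\Big(x-\frac1x\Big)_++O(n^{-1/3}),\qquad \partial_\kappa\Lambda=\frac\kappa2\int\frac{h^2}{r^2}=\min\Big(1,\frac1x\Big)+O(n^{-1/3}).\tag{A5}
$$

Finally, let $x$ lie in a compact subset of $(1,\infty)$. Up to relative errors $O(n^{-2})$, we have $U'(R)^{2/3}=S$ and $U''(R)=2+6/x^2$. In the variable $y=U'(R)^{1/3}(r-R)$, the operator is

$$
U(R)+U'(R)^{2/3}\big[-\partial_y^2+y+\epsilon(y)\big],\qquad 0\le\epsilon(y)=\frac{U''(R)}{2U'(R)^{4/3}}\,y^2+O(\eta^2y^3).
$$

The Airy ground state has $\langle y^2\rangle=8a^2/15$ and $\langle\epsilon^2\rangle=O(\eta^2)$. Since $\epsilon\ge0$, the second eigenvalue is at least the second Airy eigenvalue.

Temple's inequality [13] states that the lowest eigenvalue of $\mathcal H$ is at least $\langle\mathcal H\rangle-\operatorname{Var}(\mathcal H)/(E_1-\langle\mathcal H\rangle)$, whenever $E_1>\langle\mathcal H\rangle$ bounds the second eigenvalue from below. So first-order perturbation theory for the bracket is accurate to $O(\eta^2)$. In addition, $U'(R)\int(r-R)h^2\le\Lambda-U(R)$ and Eq. (A1) give $p=U'(R)+O(n^{-1/6})$. Hence

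$$
\Lambda=\frac\kappa2\Big(x+\frac1x\Big)+aS+\frac{8a^2}{15S}\Big(1+\frac3{x^2}\Big)+O(n^{-1}),\qquad \beta=\beta_0+O(\eta).\tag{A6}
$$

## Appendix B: Proof of the radial bounds

We prove Eqs. (10) and (11). We drop the primes, so $R$ and $g$ are independent here. Put $\ell=2R/n$. Then $p\ell=2\beta$ and $\tau=A^2R^n/(2g\ell^3)$.

Set $r=Re^{2\xi/n}$ and $f=(r/R)^{1/2}v(\xi)$. Then $\|f\|^2=\ell\int e^{4\xi/n}v^2$, and

$$
\varepsilon_g[f]-\Lambda\|f\|^2=\frac1\ell\int(v'^2+qv^2)\,d\xi+\frac{g\ell}{2R^n}\int e^{-2\xi+6\xi/n}v^4\,d\xi,\tag{B1}
$$

where $q=4n^{-2}[r^2(U-\Lambda)+\tfrac14]$.

Let $L=4\ln n$. Equation (A3) gives $|q(0)|\le C\eta$, and direct differentiation gives $|q'|\le C/n$ for $\xi\le L+2$.

Write $h=\sqrt p\,\ell\,(r/R)^{1/2}H(\xi)$. Then $H''=qH$, $H(0)=0$, $H'(0)=1$, and $H>0$ on $(0,\infty)$. The Volterra equation for $H$ gives

$$
H(y)=y\,[1+O(\eta y^2)],\qquad H'(y)=1+O(\eta y^2)\qquad(0\le y\le L+2).\tag{B2}
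$$

**A comparison function.** Using a cutoff with bounded derivatives, interpolate between $F$ and $\xi$. This gives $\tilde F>0$, equal to $F$ for $\xi\le L$ and to $\xi$ for $\xi\ge L+1$. Define $v_0=H(\tilde F)>0$ and

$$
P=\frac{v_0''}{v_0}-q=\big[q(\tilde F)\tilde F'^2-q(\xi)\big]+\frac{H'(\tilde F)}{H(\tilde F)}\,\tilde F'' .
$$

We claim that on the whole line

$$
|P-w^2|\le C\eta\,e^{|\xi|/4}\,w^2 .\tag{B3}
$$

For $\xi\le L$, the last term of $P$ is $w^2[1+O(\eta F^2)]$ by Eq. (B2). The bracket is estimated in two ranges:

- For $\xi\le0$ it is $O(\eta(1+|\xi|))$, and $w$ is bounded below there.
- For $0\le\xi\le L$ it is $O(\eta(1+\xi)^3e^{-2\xi})$, and $w$ is comparable to $(1+\xi)e^{-\xi}$ there.

On $[L,L+1]$ we have $|P|\le Cw^2$, and beyond $L+1$ we have $P=0$. Since $\eta e^{L/4}\ge1$, Eq. (B3) holds for $\xi\ge L$ too.

**Lower bound.** Since $v_0''=(q+P)v_0$, every $v$ of finite energy satisfies

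$$
\int\big(v'^2+(q+P)v^2\big)=\int v_0^2\,[(v/v_0)']^2\ge0 .
$$

We insert this in Eq. (B1) and minimize pointwise over $v^2$:

$$
\varepsilon_g[f]-\Lambda\|f\|^2\ge-\frac{R^n}{2g\ell^3}\int P^2e^{2\xi-6\xi/n}\,d\xi .
$$

The function $e^{2\xi}w^4$ decays like $e^{-2|\xi|}$ times a polynomial. By Eqs. (B3) and (A0), the integral is $A^2(1+O(\eta))$. This is Eq. (10).

**Upper bound.** Take $f_0=\sqrt p\,\ell\,(r/R)^{1/2}v_0$. It equals $h$ for $\xi\ge L+1$ and vanishes like $r^{(n+1)/2}$ at the origin. For $\xi\le L+1$, Eq. (B2) gives $v_0=F[1+O(\eta(1+\xi^2))]$.

*Norm.* Both $f_0$ and $h$ have mass $O(p\ell^3L^3)$ in $\xi\le L+1$. So $\|f_0\|^2=1+O(n^{-1}\ln^3n)$.

*Quadratic term.* Integration by parts and Eq. (A0) show that the first term of Eq. (B1) is

$$
-p\ell\int Pv_0^2=-2\beta\,(1+O(\eta)).
$$

*Quartic term.* By Eq. (A0), the region $\xi\le L+1$ contributes

$$
\frac{gp^2\ell^5}{2A^2R^n}(1+O(\eta))=\frac{\beta^2}{\tau}(1+O(\eta)).
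$$

Since $\int h^4\le\sqrt\Lambda$, the remaining region contributes at most $gR^{-n}e^{-2L}\sqrt\Lambda\le Cn^{-6}/\tau$. Normalizing $f_0$ gives Eq. (11).

*Dilation norm.* Multiplying the equation for $h$ by $r^2h$ and using Eq. (A3) gives

$$
\int r^2h'^2=1+\int r^2(\Lambda-U)h^2\le Cn^{4/3},
$$

because $r^2\le\Lambda$ wherever $U<\Lambda$. The region $\xi\le L+1$ contributes $O(p\ell^3n^2L)=O(n\ln n)$ to $\int r^2f_0'^2$. For the normalized function $f$, it follows that

$$
\|rf'+f/2\|^2=\int r^2f'^2-\tfrac14\le Cn^{4/3}.\qquad∎
$$
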